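\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Curl}{\operatorname{curl}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
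\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}

\title{A short proof of non-uniqueness\\ for the Euler--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Chiodaroli, Feireisl and Kreml on an inviscid, heat conducting gas. All smooth initial data generate infinitely many weak solutions, and any smooth initial density and temperature can be matched with a bounded velocity that generates infinitely many energy conserving ones. Both statements follow from a single explicit iteration. No result of convex integration theory is quoted, and the energy is conserved at every time rather than at almost every time.
\end{abstract}

\section{Introduction}

Weak solutions of the equations of inviscid fluids are in general not determined by their initial values. De Lellis and Sz\'ekelyhidi \cite{DS09,DS10} showed by \emph{convex integration} that the usual energy criteria do not restore uniqueness for the Euler equations; see also Chiodaroli \cite{C} for the isentropic gas. According to Chiodaroli, Feireisl and Kreml \cite{CFK}, heat conduction does not restore it either. Their results concern the \emph{Euler--Fourier system} of a monoatomic perfect gas,
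\begin{gather}
\partial_t \vr + \Div(\vr\vu) = 0, \label{mass}\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \Grad(\vr\vt) = 0, \label{mom}\\
\tfrac32\big(\partial_t(\vr\vt) + \Div(\vr\vt\vu)\big) - \Delta\vt = -\vr\vt\Div\vu, \label{heat}
\end{gather}
for the density $\vr$, the velocity $\vu$ and the temperature $\vt$. The gas constant and the heat conductivity have been made equal to one by multiplying $\vr$ and $\vt$ by constants. The system is posed on the torus $\Omega = \R^3/\mathbb{Z}^3$, with
\begin{equation}\label{data}
\vr(0,\cdot) = \vr_0, \qquad (\vr\vu)(0,\cdot) = \vr_0\vu_0, \qquad \vt(0,\cdot) = \vt_0 .
\end{equation}
By \cite[Theorem 3.1]{CFK}, there are infinitely many weak solutions for all smooth data with $\vr_0,\vt_0>0$. By \cite[Theorem 4.2]{CFK}, given $\vr_0$ and $\vt_0$, one can choose $\vu_0\in L^\infty$ so that infinitely many solutions conserve the total energy.

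The proof in \cite{CFK} starts from the oscillatory lemma of \cite{DS10}, which rests on the geometry of the convex hull of the Euler states. The lemma is extended to variable coefficients and fed into a Baire category argument. The second theorem needs, in addition, a separate recursion that locates a suitable initial time, a short-time estimate of the temperature, and an energy profile adapted to that estimate. Feireisl \cite{F} put the argument into an abstract form, which retains the oscillatory lemma, the category argument and the recursion. A more general framework based on convex hulls is due to Boutros, Markfelder and Titi \cite{BMT}.

For the incompressible Euler equations, Demmel and Wiedemann \cite[Lemma 4]{DW} recently avoided convex hulls by oscillating along the top eigenvector of the Reynolds stress. We use the same direction. As they point out, their perturbation gives up pointwise control of the energy density, and their gain of energy is integrated in time. Here we need bounded solutions, as well as a gain at the single instant $t=0$. Our proof rests on three observations.

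\begin{itemize}
\item The wave can be given a \emph{traceless} flux and still change only the top eigenvalue of the Reynolds stress, see (\ref{rankone}). For a monoatomic gas the trace of the momentum flux is twice the total energy density. Keeping it fixed gives both the $L^\infty$ bounds and the energy balance.
\item The Reynolds stress is concave in the unknowns, so local waves can be \emph{averaged by a partition of unity}. There are no gaps between their supports, and the iteration converges strongly at each fixed time.
\item Consequently, the \emph{same} iteration, run on time intervals shrinking to $t=0$, produces the initial velocity of the second theorem. Strictness of the limit for $t>0$ is recovered by adding $t$ times the identity to the flux.
\end{itemize}

The remaining ideas are known. From \cite{CFK} we take the ansatz for the density and the treatment of the temperature as a causal, compact and uniformly bounded function of the momentum. Subsolutions, plane waves localized through a potential, and initial data built from perturbations accumulating at one time come from \cite{DS09,DS10}. Sums of waves with overlapping supports and distinct frequencies are standard in Nash-type schemes, see \cite{DS13}. For strong convergence through almost orthogonal increments, see \cite{Sz} and \cite[Lemma 4.1]{CFK}. All that we need of this is proved below; only classical facts on linear parabolic equations and the Poisson equation are quoted.

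Section \ref{weak} fixes the notion of solution. The two theorems are proved in Sections \ref{all} and \ref{diss}. Section \ref{concl} contains some comments, including a counterexample to one misprinted regularity assertion of \cite{CFK}.

\section{Weak solutions}\label{weak}

We write $Q=[0,T]\times\Omega$ and use the spaces
\begin{gather*}
W_q = W^{1,q}(0,T;L^q(\Omega))\cap L^q(0,T;W^{2,q}(\Omega)),\\
\mathcal M = L^\infty(Q;\R^3)\cap C_{\rm weak}([0,T];L^2(\Omega;\R^3)).
\end{gather*}
A bounded field lies in $\mathcal M$ exactly when it lies in $C([0,T];H^{-1}(\Omega;\R^3))$. The norm of $L^2(\Omega)$ is denoted by $\|\cdot\|$. Symmetric matrices carry the operator norm and are ordered as quadratic forms.

A triple $[\vr,\vt,\vu]$ with $\vr,\vt>0$ is a \emph{weak solution} of (\ref{mass}--\ref{data}) if
\begin{gather*}
\int_Q \big(\vr\,\partial_t\varphi + \vr\vu\cdot\Grad\varphi\big)\dx\dt = -\int_\Omega \vr_0\varphi(0,\cdot)\dx,\\
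\int_Q \big(\vr\vu\cdot\partial_t\boldsymbol\psi + (\vr\vu\otimes\vu+\vr\vt\,\tI):\Grad\boldsymbol\psi\big)\dx\dt = -\int_\Omega \vr_0\vu_0\cdot\boldsymbol\psi(0,\cdot)\dx,\\
\int_Q \big(\tfrac32\vr\vt(\partial_t\varphi+\vu\cdot\Grad\varphi) - \Grad\vt\cdot\Grad\varphi - \vr\vt\varphi\Div\vu\big)\dx\dt = -\tfrac32\int_\Omega \vr_0\vt_0\varphi(0,\cdot)\dx
\end{gather*}
for all scalar $\varphi$ and vector-valued $\boldsymbol\psi$ of class $C_c^\infty([0,T)\times\Omega)$. Our solutions will satisfy
\begin{equation}\label{class}
\begin{gathered}
\vr\in C^2(Q),\qquad \vt\in W_q \ \text{ for all } 1\le q<\infty,\\
\vu\in\mathcal M,\qquad \Div(\vr\vu)\in C^2(Q).
\end{gathered}
\end{equation}
Then $\Div\vu = -(\partial_t\vr+\vu\cdot\Grad\vr)/\vr$ is a bounded function, and (\ref{mass}), (\ref{heat}) hold almost everywhere. So does the entropy equation, which is (\ref{heat}) divided by $\vt$.

\section{Non-uniqueness for all smooth data}\label{all}

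\begin{Theorem}\label{T1}
Let $T>0$, $\vr_0\in C^3(\Omega)$, $\vt_0\in C^2(\Omega)$ and $\vu_0\in C^3(\Omega;\R^3)$, with $\vr_0,\vt_0>0$. Then (\ref{mass}--\ref{data}) has infinitely many weak solutions in the class (\ref{class}).
\end{Theorem}

\begin{Remark}\label{misprint}
This is \cite[Theorem 3.1]{CFK}, except that the last condition of (\ref{class}) is printed there as $\Div\vu\in C^2(Q)$. What the construction in \cite{CFK} gives is $\Div(\vr\vu)\in C^2(Q)$. We show in Section \ref{concl} that the statement with $\Div\vu$ is false, so the correction is necessary.
\end{Remark}

\subsection{Elimination of the temperature}

Fix positive functions $\vr\in C^2(Q)$ and $\vt_0\in C^2(\Omega)$. If the momentum $\vm=\vr\vu$ is bounded and $\partial_t\vr+\Div\vm=0$, then (\ref{heat}) and its initial condition take the form
\begin{equation}\label{L}
L_{\vm}\vt := \tfrac32\,\vr^{2/3}\big(\vr\,\partial_t+\vm\cdot\Grad\big)\big(\vr^{-2/3}\vt\big)-\Delta\vt = 0,\qquad \vt(0,\cdot)=\vt_0 .
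\end{equation}

We use the periodic version of the classical $L^q$ theory, see \cite[Chapter IV, \S9 and Chapter II, Lemma 3.3]{LSU}. Let $5<q<\infty$, let $\nu\in C^1(Q)$ be positive, and let $\mathbf b$, $c$ be bounded and measurable. Then the problem
\[
\partial_t\vt-\nu\Delta\vt+\mathbf b\cdot\Grad\vt+c\,\vt=0,\qquad \vt(0,\cdot)=\vt_0,
\]
has a unique solution in $W_q$, with a norm bounded in terms of $q$, $T$, $\nu$, $\vt_0$ and the bounds on $\mathbf b$, $c$. Moreover, the map $\vt\mapsto(\vt,\Grad\vt)$ is compact from $W_q$ to $C(Q)$.

Thus, for any $\vm\in L^\infty(Q;\R^3)$, problem (\ref{L}) has a unique solution $\vt[\vm]$, which lies in every $W_q$. We set $p[\vm]=\vr\,\vt[\vm]$.

\begin{Lemma}\label{temp}
The pressure $p[\vm]\in C(Q)$ has the following properties.
\begin{enumerate}
\item[(a)] $0<p[\vm]\le P$, where the constant $P$ does not depend on $\vm$.
\item[(b)] If $\vm=\vm'$ for $t<\tau$, then $p[\vm]=p[\vm']$ for $t\le\tau$.
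\item[(c)] If $\vm_n\to\vm$ weakly-$*$ in $L^\infty$, then $p[\vm_n]\to p[\vm]$ uniformly.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $f\in W_2$, $L_{\vm}f\le0$ and $f(0,\cdot)\le0$, then $f\le0$, as one sees by testing with $f^+$ and applying Gronwall's lemma. Now
\[
L_{\vm}\big(e^{\pm At}\vr^{2/3}\big)=e^{\pm At}\big(\pm\tfrac32A\vr^{5/3}-\Delta\vr^{2/3}\big)
\]
does not involve $\vm$, and has the sign $\pm$ for large $A$. Hence
$C^{-1}e^{-At}\le\vr^{-2/3}\vt[\vm]\le Ce^{At}$ as soon as this holds at $t=0$, which proves (a). Assertion (b) is uniqueness on $[0,\tau]$. In (c), the functions $\vt[\vm_n]$ are bounded in $W_6$. Any subsequence therefore has a further subsequence that converges uniformly together with its spatial gradients. The limit solves (\ref{L}), so it equals $\vt[\vm]$.
\end{proof}

\subsection{Reduction to subsolutions}

Let $J$ be $[0,T]$ or $(0,T]$. A \emph{subsolution on $J$} consists of a field $\vm\in\mathcal M$ and a bounded symmetric matrix field $\tS$, both continuous on $J\times\Omega$, such that
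\begin{gather}
\partial_t\vr+\Div\vm=0,\qquad \partial_t\vm+\Div\tS=0\qquad\text{in }\mathcal D'((0,T)\times\Omega),\label{lin}\\
\tR[\vm,\tS]:=\tS-\frac{\vm\otimes\vm}{\vr}-p[\vm]\,\tI>0\qquad\text{in }J\times\Omega.\label{strict}
\end{gather}
The matrix $\tR[\vm,\tS]$ is the Reynolds stress. Since (\ref{strict}) expresses $\tS$ as a sum of three non-negative matrices,
\begin{equation}\label{bound}
|\vm|\le V\vr,\qquad |\tR[\vm,\tS]|\le|\tS|\le V^2\vr,\qquad\text{where }\ V^2=\sup_{J\times\Omega}\frac{\tr\tS}{\vr}.
\end{equation}

\begin{Proposition}\label{main}
Let $(\vm_1,\tS_1)$ be a subsolution on $(0,T]$. There are infinitely many $\vm\in\mathcal M$ such that $[\vr,\vt[\vm],\vm/\vr]$ is a weak solution with initial density $\vr(0,\cdot)$, temperature $\vt_0$ and momentum $\vm_1(0,\cdot)$, and
\begin{equation}\label{density}
\frac{|\vm|^2}{\vr}+3p[\vm]=\tr\tS_1\qquad\text{a.e. in $\Omega$, for every }t\in(0,T].
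\end{equation}
\end{Proposition}

The proposition is proved in Section \ref{proofmain}. We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{T1}]
The function $f=\Div(\vr_0\vu_0)\in C^2(\Omega)$ has zero mean, so $f=\Delta\Phi$ for some $\Phi\in C^2(\Omega)$. Let $h(t)=\mu\sin(t/\mu)$, where $\mu>0$ and $\mu\max|f|<\min\vr_0$. Put
\[
\vr=\vr_0-hf,\qquad \vm_1=\vr_0\vu_0+(h'-1)\Grad\Phi,\qquad \tS_1=(\chi-h''\Phi)\,\tI .
\]
Then $\vr\in C^2(Q)$ is positive, (\ref{lin}) holds, and $(\vr,\vm_1)=(\vr_0,\vr_0\vu_0)$ at $t=0$. Condition (\ref{strict}) holds if the constant $\chi$ is large. Proposition \ref{main} provides the solutions, and $\Div(\vr\vu)=h'f\in C^2(Q)$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{proofmain}

By a \emph{cut-off} we mean a smooth function $\zeta:[0,T]\to[0,1]$ with $\supp\zeta\subset J$. If $J=[0,T]$, it need not vanish at $t=0$.

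\subsubsection{One perturbation}

\begin{Lemma}\label{step}
Let $(\vm,\tS)$ be a subsolution on $J$, let $\zeta$ be a cut-off, and let $\delta>0$. There are smooth fields $\vw$, $\tY$ on $Q$, vanishing for $t\notin\supp\zeta$, such that $\tr\tY=0$, $(\vm+\vw,\tS+\tY)$ is a subsolution on $J$, and
\begin{equation}\label{gain}
\|\vw(t)\|_{H^{-1}}\le\delta,\qquad \|\vw(t)\|^2\ge\Lambda\,\zeta(t)^2\,\|\tR[\vm,\tS](t)\|^2-\delta
\end{equation}
for all $t\in J$. Here $\Lambda=1/(1152\,V^2)$, with $V$ as in (\ref{bound}).
\end{Lemma}

\begin{proof}
Choose $\tau\in J$ with $\supp\zeta\subset[\tau,T]$, and let $K=[\tau,T]\times\Omega$. Write $\tR=\tR[\vm,\tS]$ and $r=|\tR|$. For $y=(t,x)\in K$, the matrix
\[
\tF_y(\vw,\tY)=\tS(y)+\tY-\frac{(\vm(y)+\vw)\otimes(\vm(y)+\vw)}{\vr(y)}-p[\vm](y)\,\tI
\]
is a concave function of the vector $\vw$ and the symmetric matrix $\tY$.

\medskip
\emph{Step 1: a segment at each point.} Fix $y\in K$ and evaluate all fields at $y$. Take a unit vector $\va$ with $\tR\va=r\va$. Write $\vm/\vr=\alpha\va+\beta\vxi$ with a unit vector $\vxi\perp\va$, and set
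\[
\tB=\beta(\va\otimes\vxi+\vxi\otimes\va),\qquad s=\frac{r}{3V}.
\]
As $(\va\otimes\vm+\vm\otimes\va)/\vr=\tB+2\alpha\,\va\otimes\va$, we have
\begin{equation}\label{rankone}
\tF_y(\sigma\va,\sigma\tB)=\tR-\Big(2\alpha\sigma+\frac{\sigma^2}{\vr}\Big)\va\otimes\va .
\end{equation}
By (\ref{bound}), $|\alpha|\le V$ and $r\le V^2\vr$. For $|\sigma|\le s$ the bracket is therefore at most $\frac23r+\frac19r<r$, and the matrix (\ref{rankone}) is positive definite.

\medskip
\emph{Step 2: a partition of unity.} By continuity, the segment chosen at $y$ also works near $y$. Since $K$ is compact, there are $\gamma>0$ and smooth functions $\eta_1,\dots,\eta_N\ge0$, supported in small boxes of $\R\times\Omega$, with $\sum_j\eta_j=1$ on $K$, and for each $j$ constants $\va_j,\vxi_j,\beta_j,\tB_j,s_j$ from Step 1, such that
\begin{equation}\label{local}
\tF_y(\sigma\va_j,\sigma\tB_j)\ge\gamma\tI,\quad s_j\ge\frac{r(y)}{6V}\qquad\text{for }y\in K\cap\supp\eta_j,\ |\sigma|\le s_j .
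\end{equation}
We take the $\eta_j$ to be products of sufficiently fine one-dimensional partitions of unity, so that at most $2^4$ of them are non-zero at any point. Then $\sum_j\eta_j^2\ge1/16$ on $K$.

\medskip
\emph{Step 3: the waves.} Let $\phi_j=s_j\zeta\eta_j$ and $\omega_j=j(\vxi_j\cdot x-\beta_jt)$, where $x$ is a Euclidean coordinate in the $j$-th box. Define
\begin{gather*}
\vz_n=\Curl\sum_{j=1}^N\frac{\phi_j\sin(n\omega_j)}{(jn)^3}\;\vxi_j\times\va_j,\\
\vw_n=\Delta\vz_n,\qquad \tY_n=-\partial_t\big(\Grad\vz_n+(\Grad\vz_n)^{\rm T}\big).
\end{gather*}
These fields are smooth on $Q$ and vanish for $t\notin\supp\zeta$. From $\Div\vz_n=0$ we get
\[
\Div\vw_n=0,\qquad \partial_t\vw_n+\Div\tY_n=0,\qquad \tr\tY_n=0 .
\]
Also $\|\vw_n(t)\|_{H^{-1}}=O(1/n)$, because $\Grad\vz_n=O(1/n)$. Here and below the error terms are uniform in $t$ and $x$. To leading order all derivatives fall on the sine, and $\vxi_j\times(\vxi_j\times\va_j)=-\va_j$. Hence
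\begin{equation}\label{lead}
(\vw_n,\tY_n)=\sum_j\eta_j\,\sigma_j\,(\va_j,\tB_j)+O(1/n),\qquad \sigma_j=s_j\zeta\cos(n\omega_j).
\end{equation}
On $K$, the sum is a convex combination of points of the segments in (\ref{local}). By concavity, $\tF_y(\vw_n,\tY_n)\ge(\gamma-O(1/n))\tI$ on $K$. By Lemma \ref{temp}(c), $p[\vm+\vw_n]\to p[\vm]$ uniformly. Thus $\tR[\vm+\vw_n,\tS+\tY_n]>0$ on $K$ for large $n$. For $t<\tau$ the Reynolds stress is unchanged, by Lemma \ref{temp}(b). So $(\vm+\vw_n,\tS+\tY_n)$ is a subsolution on $J$.

\medskip
\emph{Step 4: the gain.} Square the first component of (\ref{lead}) and expand the products of cosines. The phase $\omega_i\pm\omega_j$ has the constant spatial gradient $i\vxi_i\pm j\vxi_j$, which vanishes only for $i=j$ and the minus sign. An integration by parts in $x$ shows that all other terms have integrals of order $1/n$. Therefore
\[
\|\vw_n(t)\|^2=\frac{\zeta^2}{2}\sum_j\int_\Omega s_j^2\eta_j^2\dx+O(1/n)\ge\frac{\zeta^2}{2\cdot16\cdot36\,V^2}\int_\Omega r^2\dx-O(1/n).
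\]
It remains to take $n$ large.
\end{proof}

\subsubsection{Iteration}

\begin{Lemma}\label{iter}
Let $(\vm_1,\tS_1)$ be a subsolution on $J$, let $\zeta_1,\zeta_2,\dots$ be cut-offs, and let $\ep>0$. There are uniformly bounded subsolutions $(\vm_k,\tS_k)$ on $J$ and a field $\vm\in\mathcal M$ such that:
\begin{enumerate}
\item[(a)] $\tr\tS_k=\tr\tS_1$, and $(\vm_{k+1},\tS_{k+1})=(\vm_k,\tS_k)$ for $t\notin\supp\zeta_k$;
\item[(b)] $\|\vm_k(t)-\vm(t)\|\to0$ and $\|\vm(t)-\vm_1(t)\|_{H^{-1}}\le\ep$ for every $t\in[0,T]$, and $p[\vm_k]\to p[\vm]$ uniformly;
\item[(c)] $\zeta_k(t)\,\|\tR[\vm_k,\tS_k](t)\|\to0$ for every $t\in J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(\vm_{k+1},\tS_{k+1})=(\vm_k+\vw_k,\tS_k+\tY_k)$ be given by Lemma \ref{step}, applied with $\zeta_k$ and with $\delta_k\le2^{-k}\ep$ so small that
\[
2\delta_k\sum_{i<k}\sup_t\|\vw_i(t)\|_{H^1}\le2^{-k}.
\]
Then (a) holds, so the bounds (\ref{bound}) and the constant $\Lambda$ do not depend on $k$. The sequence $\vm_k$ converges in $C([0,T];H^{-1})$ to some $\vm\in\mathcal M$ within distance $\ep$ of $\vm_1$.

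Fix $t$. Estimating the mixed products by the duality of $H^{-1}$ and $H^1$, we obtain
\[
\Big|\,\|\vm_{l+1}(t)-\vm_k(t)\|^2-\sum_{i=k}^{l}\|\vw_i(t)\|^2\Big|\le2^{1-k}\qquad\text{for }l\ge k .
\]
The case $k=1$ shows that $\sum_i\|\vw_i(t)\|^2<\infty$. The general case then shows that $\vm_k(t)$ is a Cauchy sequence in $L^2(\Omega)$. Together with Lemma \ref{temp}(c), this gives (b). Finally, (c) follows from (\ref{gain}), since $\|\vw_k(t)\|\to0$ and $\delta_k\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Apply Lemma \ref{iter} with $J=(0,T]$ and $\zeta_k=1$ on $[T/k,T]$. By (a), $\vm(0,\cdot)=\vm_1(0,\cdot)$. By (b) and (c),
\[
\tS_k\to\frac{\vm\otimes\vm}{\vr}+p[\vm]\,\tI\qquad\text{in $L^2(\Omega)$, for every }t\in(0,T].
\]
Taking traces gives (\ref{density}). By dominated convergence, (\ref{lin}) turns into (\ref{mass}), (\ref{mom}), and the initial momentum is attained because $\vm\in\mathcal M$. Equation (\ref{heat}) holds by the definition of $\vt[\vm]$.

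As $\ep\to0$, these fields $\vm$ converge to $\vm_1$ in $C([0,T];H^{-1})$. None of them equals $\vm_1$, which violates (\ref{density}) because of (\ref{strict}). Hence there are infinitely many of them.
\end{proof}

\section{Energy conserving solutions}\label{diss}

A weak solution is called \emph{dissipative} in \cite{CFK} if
\begin{equation}\label{energy}
\int_\Omega\Big(\frac12\vr|\vu|^2+\frac32\vr\vt\Big)(t,\cdot)\dx=\int_\Omega\Big(\frac12\vr_0|\vu_0|^2+\frac32\vr_0\vt_0\Big)\dx
\end{equation}
for almost all $t\in(0,T)$. The next statement contains \cite[Theorem 4.2]{CFK}.

\begin{Theorem}\label{T2}
Let $T>0$, and let $\vr_0,\vt_0\in C^2(\Omega)$ be positive. There is $\vu_0\in L^\infty(\Omega;\R^3)$ for which (\ref{mass}--\ref{data}) has infinitely many weak solutions in the class (\ref{class}) that satisfy (\ref{energy}) for every $t\in[0,T]$.
\end{Theorem}

\begin{proof}
Take $\vr(t,x)=\vr_0(x)$ and a constant $\chi>P+T$, with $P$ from Lemma \ref{temp}(a). Then
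\[
\vm_1=0,\qquad \tS_1=(\chi-t)\,\tI
\]
is a subsolution on $J=[0,T]$. Apply Lemma \ref{iter} with $\zeta_k(0)=1$ and $\supp\zeta_k\subset[0,T/k]$. Call the limit $\tilde\vm$, and set $\vu_0=\tilde\vm(0,\cdot)/\vr_0\in L^\infty(\Omega;\R^3)$. At $t=0$ the Reynolds stresses tend to zero in $L^2(\Omega)$. Taking traces, we get
\begin{equation}\label{initial}
\vr_0|\vu_0|^2+3\vr_0\vt_0=3\chi\qquad\text{a.e. in }\Omega .
\end{equation}

On each set $[\tau,T]\times\Omega$ with $\tau>0$, the sequence $(\vm_k,\tS_k)$ is eventually independent of $k$. Its limit $(\tilde\vm,\tilde\tS)$ is therefore bounded and continuous on $(0,T]\times\Omega$, and solves (\ref{lin}). Moreover,
\[
\tr\tilde\tS=3(\chi-t),\qquad \tR[\tilde\vm,\tilde\tS]=\lim_{k\to\infty}\tR[\vm_k,\tS_k]\ge0 .
\]
Adding $t\,\tI$ to the flux does not affect (\ref{lin}) and makes this inequality strict for $t>0$. Thus $(\tilde\vm,\tilde\tS+t\,\tI)$ is a subsolution on $(0,T]$ whose flux has trace $3\chi$. Proposition \ref{main} gives infinitely many solutions with the data $[\vr_0,\vt_0,\vu_0]$ and with $\vr|\vu|^2+3\vr\vt=3\chi$ a.e.\ in $\Omega$ for every $t\in(0,T]$. In view of (\ref{initial}), they satisfy (\ref{energy}). They lie in the class (\ref{class}), as $\Div(\vr\vu)=0$.
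\end{proof}

\section{Concluding remarks}\label{concl}

\begin{itemize}

\item The solutions constructed for Theorem \ref{T2} satisfy $\vu\in C([0,T];L^2(\Omega;\R^3))$. Indeed, $\sqrt{\vr_0}\,\vu$ is weakly continuous in time, and so is strongly continuous because its squared norm $3\chi-3\int_\Omega\vr_0\vt\dx$ is continuous.

\item In both theorems uniqueness is lost immediately. By Lemma \ref{temp}(b), the last paragraph of the proof of Proposition \ref{main} applies to the restrictions of the solutions to any interval $[0,\tau]$, $\tau>0$.

\item We justify Remark \ref{misprint}; this is not used in the proofs above. Let $\vu_0=0$, and let $\vr_0\in C^\infty$ and $\vt_0\in C^2$ be positive functions of $x_1$ alone. Assume that $\vr_0'\ge1$ on an open interval $I$ and that $\vt_0\notin C^3(I)$. We claim that no weak solution with $\vr\in C^2(Q)$, $\vt\in W_6$ and $\vu\in\mathcal M$ has $D:=\Div\vu\in C^2(Q)$.

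Suppose there is one. By weak continuity, the identities $D=\Div\vu$ and $\partial_t\vr=-\Div(\vr\vu)$ hold at every time. Both functions thus vanish at $t=0$ and are $O(t)$, and so is $\vu\cdot\Grad\vr=-\partial_t\vr-\vr D$. Since $\vu$ is bounded and $\Grad\vr=(\vr_0',0,0)+O(t)$, we get $u_1=O(t)$ for $x_1\in I$. For $\varphi=\varphi(x_1)\in C_c^\infty(I)$, the first component of (\ref{mom}) gives
\[
\int_\Omega\frac{\vr u_1}{\vr_0}(\tau,\cdot)\,\varphi'\dx=\int_0^\tau\!\!\int_\Omega(\vr u_1^2+\vr\vt)\Big(\frac{\varphi'}{\vr_0}\Big)'\dx\dt .
\]
The left-hand side equals $-\int_\Omega D(\tau,\cdot)\varphi\dx+O(\tau^2)$. Dividing by $\tau$ and letting $\tau\to0$, we find
\[
\Big(\frac{(\vr_0\vt_0)'}{\vr_0}\Big)'=-\int_0^1\!\!\int_0^1\partial_tD(0,x)\,{\rm d}x_2\,{\rm d}x_3\qquad\text{in }I .
\]
The right-hand side is of class $C^1$. Hence $\vt_0\in C^3(I)$, a contradiction.

\end{itemize}

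\end{document}
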